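# The inversion line of a gas of pyramidal molecules beyond the mean field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice model of interacting pyramidal molecules of Jona-Lasinio, Presilla and Toninelli at zero temperature, without the mean field approximation. For every summable attractive interaction, the absorption spectrum of the infinite system begins with a sharp line at all densities below the exact critical density $\varrho_c$. For a class of interactions that includes the dipolar one in two dimensions, and in three with an algebraic cut-off, the frequency of this line lies between two constant multiples of $\sqrt{1-\varrho/\varrho_c}$ and its intensity stays bounded away from zero. Chiral order sets in at the same density. No small parameter is needed. For a large cut-off radius we recover the mean field formulas, with a relative error that is uniform up to the transition.

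## 1. Introduction

In a molecule such as $NH_3$, tunneling between the two pyramidal configurations splits the lowest level by an energy $\Delta E$ and produces an absorption line, the inversion line. Heavier molecules of the same shape are instead found in one configuration and can be optically active, a contrast noted by Hund [1]. In ammonia the line moves to zero frequency when the gas is compressed. Anderson [2], and later Claverie and Jona-Lasinio [3], traced localization to the dipolar forces between molecules.

Jona-Lasinio, Presilla and Toninelli [4] described the gas by a ferromagnetic Ising model in a transverse field, with a total coupling $G$ proportional to the density. In the mean field approximation they found localization for $G>\Delta E/2$. Below this value they found a single line, of constant intensity and of frequency

$$h\bar\nu=\Delta E\sqrt{1-2G/\Delta E}.\tag{1.1}$$

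The later comparison with experiments [5] and the extension to mixtures [6] use the same approximation. In [5] it is expected to hold while the interactions are small compared with $h\bar\nu$, which excludes the region where the line disappears.

Rigorous work on the quantum Ising model has established sharpness of the transition and decay of correlations [7,8], and the existence of quasi-particles at weak coupling [9]. For nearest neighbour couplings in high dimension, the exponent of the static susceptibility is also known [10,11]. The susceptibility does not determine the inversion line, since the lowest excitation could carry a vanishing fraction of the absorption. For long range forces, a gap exponent $1/2$ is predicted by the renormalization group [12] and supported by series expansions [13]. We know of no earlier proof of it, nor of a lower bound on the intensity that is uniform up to the transition.

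Here we prove both statements. In three dimensions, for a $1/r^3$ interaction cut off algebraically at $R$ lattice spacings, they hold for every $R$, and for large $R$ they give

$$h\bar\nu=\Delta E\sqrt{1-\varrho/\varrho_c}\;\big[1+O(1/\log^2R)\big]\qquad\text{uniformly in }0<\varrho<\varrho_c .\tag{1.2}$$

The closest earlier result is that of Duminil-Copin and Panis [14], extended in [15], who obtained the correlation length exponent $1/2$ for the classical nearest neighbour Ising model in $d\ge4$. We take from them the idea of applying the Simon–Lieb inequality to a random set defined by a folded current. Their inequality degenerates when one direction becomes a continuous time, and their use of it relies on the equivalence of the lattice axes. We add two ingredients. One is a resummation along each molecule's time line, which gives an inequality that is exact for free molecules. The other is a self-consistent bound on its error term, which needs no symmetry between space and time.

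After describing the model and stating the results, we derive the correlation inequalities and study the ground state susceptibility. We then turn to the absorption spectrum. The last section treats the localized phase.

## 2. Description of the model

The Hamiltonian of [4] for $N$ molecules is

$$H=-\frac{\Delta E}{2}\sum_i\sigma^x_i-\sum_{i<j}J_{ij}\,\sigma_i^z\sigma_j^z,\qquad J_{ij}\ge0 .\tag{2.1}$$

Fix an even function $D\ge0$ on $\mathbb Z^d$ with $D(0)=0$ and $\sum_xD(x)=1$. In a box with free boundary we take $J_{ij}=GD(i-j)$. On the torus of even side $L$ we take $J_{ii}=0$ and, for $i\ne j$,

$$J_{ij}=\frac{G}{1-\delta_L}\sum_{n\in\mathbb Z^d}D(i-j+nL),\qquad \delta_L=\sum_nD(nL)\to0,$$

so that $\sum_jJ_{ij}=G$. Hats denote spatial Fourier transforms, and $\mathrm{Av}_k$ is the average over the $N$ momenta of the torus.

The ground state $\psi_0$ is unique, positive in the $\sigma^z$ basis and symmetric under inversion. Put

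$$c_{ij}(t)=\langle\psi_0|\sigma^z_i\,e^{-|t|(H-E_0)}\sigma_j^z|\psi_0\rangle .$$

On the torus we write

$$C_k(t)=\sum_je^{ik\cdot j}c_{0j}(t)=\int e^{-E|t|}d\mu_k(E),\qquad \chi_k=\int_{\mathbb R}C_k\,dt=2\int\frac{d\mu_k}{E},$$

where $\mu_k$ is a positive measure. The double commutator with $H$ gives the sum rule

$$\int E\,d\mu_k=\Delta E\,\langle\psi_0|\sigma^x_0|\psi_0\rangle\le\Delta E.\tag{2.2}$$

For $k=0$ we use the symbols $C_L,\chi_L,\mu_L$. With $S=\sum_i\sigma_i^z$, the measure

$$\mu_L=\frac1N\sum_n|\langle\psi_n|S|\psi_0\rangle|^2\,\delta_{E_n-E_0}$$

is the absorption spectrum. Its lowest line has energy $m_L$ and intensity $f_L=m_L\,\mu_L(\{m_L\})/\Delta E$. The mean field intensity is $1$.

By Griffiths' inequalities, the correlations in free boxes are nonnegative and increase to a limit $c^\infty$. We define

$$\chi(G)=\sum_j\int_{\mathbb R}c^\infty_{0j}(t)\,dt,\qquad G_c=\sup\{G:\chi(G)<\infty\}.$$

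Comparison with a nearest neighbour chain [16] shows that $G_c<\infty$.

**Theorem 1.** *Let $D$ be arbitrary and $0<G<G_c$. The energy $m_L$ is the spectral gap of $H$. As $L\to\infty$, $\mu_L$ converges weakly to a measure $\mu$, and $m_L\to m=\min\operatorname{supp}\mu>0$. The line at $h\bar\nu=m$ is sharp, that is, $f=m\,\mu(\{m\})/\Delta E>0$. Moreover*

$$\Delta E\,(\Delta E-2G)\le m^2\le2\Delta E\,(G_c-G).\tag{2.3}$$

*If $G<\Delta E/2$, then $(m/\Delta E)^2=1-2G/\Delta E+O(\sum D^2)$ and $f=1-O(\sum D^2)$, with constants depending only on $G/\Delta E$.*

For the critical region we assume:

**(IR)** The couplings are reflection positive for planes between sites [17], and $1-\hat D(k)\ge \text{const}\,|k|^s$ on $[-\pi,\pi]^d$ for some $0<s<2d/3$.

The value $s=2d/3$ is the predicted boundary of mean field behaviour [12]. Under (IR),

$$\eta=\int_{[-\pi,\pi]^d}\frac{\hat D(k)^2}{(1-\hat D(k))^{3/2}}\frac{dk}{(2\pi)^d}<\infty .$$

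**Theorem 2.** *Assume (IR). There is $a_D>0$ such that, for all $0<G<G_c$,*

$$a_D\le\frac{(h\bar\nu)^2}{2\Delta E\,(G_c-G)}\le1,\qquad a_D\le f\le1 .\tag{2.4}$$

*One can take $a_D\ge1-C\eta$, with $C$ an absolute constant. Also $1\le2G_c/\Delta E\le1+\sqrt2\,\eta$.*

**Theorem 3.** *Assume (IR). As $L\to\infty$, $\langle\psi_0|(S/N)^2|\psi_0\rangle$ tends to zero if $G<G_c$ and stays bounded away from zero if $G>G_c$.*

Let us check (IR) in the cases of interest. Suppose $d\le3$ and $D(x)\propto F(|x|)$, with $rF(r)$ completely monotone. Then $F$ is a positive superposition of Yukawa potentials, hence of functions $e^{-\lambda|x_1|+ip\cdot x_\perp}$, and it is reflection positive [17]. Thus (IR) holds for $F=r^{-d-s}$ with $0<s<2d/3$, and in particular for $1/r^3$ in the plane. It also holds for nearest neighbours in $d\ge4$.

In $d=3$ the sum of $1/r^3$ diverges and a cut-off is needed, as in [4]. Take

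$$F(r)=r^{-3}(1+r/R)^{-1}.$$

On each dyadic shell of radius larger than a constant times $1/|k|$, the average of $1-\cos k\cdot x$ is bounded below. Summing over these shells gives (IR) with $s=1$ for every $R>0$. For $R\ge2$ the lattice sum of $F$ is of order $\log R$, and the same estimate reads

$$1-\hat D(k)\ge \text{const}\,\frac{\log(1+R|k|)}{\log R}.$$

The region $|k|\ge R^{-1/2}$ then contributes $O(\sum D^2)=O(1/\log^2R)$ to $\eta$. The rest contributes $O(R^{-3/4}\log^{3/2}R)$. Since $G/G_c=\varrho/\varrho_c$, Theorem 2 gives (1.2).

From now on $\Delta E=1$, except where we differentiate with respect to it.

## 3. Ground state correlations

Consider the classical Ising model with vertices $(i,r)$, where $i$ is a molecule and $r=-n,\dots,n$. *Time edges* join $(i,r)$ to $(i,r+1)$ and have coupling $K$, with $\tanh K=\theta=e^{-\varepsilon\Delta E}$. *Space edges* join $(i,r)$ to $(j,r)$ and have couplings $\varepsilon J_{ij}$, which form a matrix $\mathcal J$. Let $\Gamma(x,y)=\langle\sigma_x\sigma_y\rangle$.

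The transfer matrix is proportional to $e^{-\varepsilon H_\varepsilon}$, where $H_\varepsilon$ is analytic in $\varepsilon$ and the couplings, and tends to $H$. Hence at fixed $N$, as $n\to\infty$ and then $\varepsilon\to0$, $\Gamma$ converges to $c$, together with its derivatives in the couplings. The exponential decay in time is uniform in $\varepsilon$, which justifies the limits taken below.

We use random currents and the switching lemma [18]. A current assigns integers $n_e\ge0$ to the edges and has weight $\prod_eK_e^{n_e}/n_e!$, where $K_e$ is the coupling of $e$. Its sources are the vertices of odd degree. Let $Z^{xy}[\,\cdot\,]$ be the weighted sum over currents with sources $\{x\}\triangle\{y\}$, and $Z$ the total weight of sourceless currents. Then $\Gamma(x,y)=Z^{xy}/Z$.

We need the Simon–Lieb inequality [19] in a form without backtracking. If $\Gamma^{\setminus F}$ is the two-point function with the edge set $F$ deleted, then

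$$\Gamma(x,y)\le\Gamma^{\setminus F}(x,y)+\sum_{(u,v):\,uv\in F}\Gamma^{\setminus F}(x,u)\,\tanh K_{uv}\;\Gamma^{\setminus uv}(v,y).\tag{3.1}$$

To see this, take a current with sources $x,y$ on the full graph and a sourceless one on the graph without $F$. By switching, $\Gamma-\Gamma^{\setminus F}$ is the normalized weight of the event that their sum does not connect $x$ to $y$ off $F$. On this event, by parity, some edge $uv\in F$ has $n_{uv}$ odd and $u$ connected to $x$ off $F$. Summing over $n_{uv}$ gives $\sinh K_{uv}$. Switching the sources $x,u$ to the second current and using $Z\ge\cosh K_{uv}\,Z^{\setminus uv}$ gives (3.1).

Let $g$ be the two-point function without space edges, so that $g((i,r),(j,r'))=\delta_{ij}\theta^{|r-r'|}$. Matrix inequalities are meant entrywise. From (3.1) we get $\Gamma\le g(1+\mathcal J\Gamma)$, and in the limit

$$c(t)\le e^{-|t|}\,\mathbb 1+\int_{\mathbb R}e^{-|t-s|}Jc(s)\,ds.\tag{3.2}$$

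For a vertex set $A$, let $\Gamma_A$ and $g_A$ refer to the model restricted to $A$, extended by zero. The resummation along time lines is the inequality

$$\Gamma-\Gamma_A\le(1+\Gamma_A\mathcal J)\,(g-g_A)\,(1+\mathcal J\Gamma).\tag{3.3}$$

In a row $x\notin A$ this is the bound $\Gamma\le g(1+\mathcal J\Gamma)$. For $x\in A$, apply (3.1) to the edges $uv$ with $u\in A$ and $v\notin A$. For the time edges among them use

$$\Gamma_A\le(1+\Gamma_A\mathcal J)g_A,\qquad\Gamma^{\setminus uv}\le g^{\setminus uv}(1+\mathcal J\Gamma),$$

together with the identity, valid for $z\in A$,

$$\sum_{uv}g_A(z,u)\,\theta\,g^{\setminus uv}(v,w)=(g-g_A)(z,w).$$

The identity holds because only the first exit from $A$ on the way from $z$ to $w$ contributes. This produces the terms of (3.3) in which the first argument of $g-g_A$ lies in $A$. For the space edges use $\Gamma\le g(1+\mathcal J\Gamma)$, which produces the remaining terms.

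We now choose $A$ at random, as in [14]. Let $P$ be the plane $r=0$ and $\bar u$ the reflection of $u$ in $P$. An edge $e$ above $P$ is called *open* if $n_e+n_{\bar e}>0$, and $\leftrightarrow$ denotes connection by open edges. Let $A$ be the set of vertices above $P$ that are not connected to $P$. We write $\mathbb P$ and $\mathbb E$ for the law of the sourceless current.

For $x,u$ above $P$, the switching lemma for folded currents [20,14] states that

$$Z^{xu}[u\leftrightarrow P]=Z^{x\bar u}.\tag{3.4}$$

It follows by exchanging the two halves of the current along a path from $u$ to $P$, and requires only that the couplings be symmetric under the reflection.

Given $A$, the currents in $A$, in $\bar A$ and on the other edges decouple. So for any function $\Phi$,

$$\mathbb E\,[\Gamma_A(x,u)\Phi(A)]=Z^{xu}[\mathbf 1_{u\in A}\Phi(A)]/Z.\tag{3.5}$$

In particular $\mathbb E\,\Gamma_A(x,u)=\Gamma^D(x,u):=\Gamma(x,u)-\Gamma(x,\bar u)$.

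Next consider a time interval $I=\{j\}\times[a,b]$ with $a\ge1$. We claim that

$$\mathbb P(I\leftrightarrow P)\le q(I):=\Gamma\big((j,a),(j,-a)\big)+2\sum_{r\ge a}\theta^{2(r-b)_+}\sum_l\varepsilon J_{jl}\,\Gamma\big((j,r),(l,-r)\big).\tag{3.6}$$

By (3.4), the first term is the probability that $(j,a)\leftrightarrow P$. Suppose instead that the lowest point of $I$ connected to $P$ is at a level $a'>a$. The time edge just below it is closed. Let $r\ge a'$ be the first level at which the line $j$ has an open space edge $e=yz$. Then $e\leftrightarrow P$, and the time edges between $a'$ and $r$ are open. Both halves of the current are even on these edges, because there are no sources.

These edges form a dead end, so $e$ is connected to $P$ without them. If $r>b$, condition on all parities and on the current outside the $r-b$ time edges between $b$ and $r$ and their reflections. Each of these edges is then open independently with probability $1-\cosh^{-2}K=\theta^2$. This gives the factor $\theta^{2(r-b)_+}$. Finally, removing one unit of current from $e$ and using (3.4),

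$$\mathbb P(e\text{ open},\,e\leftrightarrow P)\le2\,\mathbb E[n_e\mathbf 1_{e\leftrightarrow P}]=2K_e\,Z^{yz}[z\leftrightarrow P]/Z=2K_e\,\Gamma(y,\bar z).$$

Summing over $e$ proves (3.6).

The same proof works after deleting any symmetric set of edges, and such a deletion can only decrease $q(I)$. In (3.5), condition on the open cluster of $u$. It contains $x$ and misses $P$, and the current outside this cluster and its reflection is sourceless. Therefore

$$\mathbb E\,[\Gamma_A(x,u)\mathbf 1_{I\not\subset A}]\le\Gamma^D(x,u)\,q(I).\tag{3.7}$$

We put $q(I)=1$ when $I$ meets $P$.

Now $(g-g_A)(z,w)=g(z,w)\mathbf 1_{[z,w]\not\subset A}$. We average (3.3) using (3.6) and (3.7), and pass to continuous time on the torus. For $t>0$ and $t'\neq0$ the result is

$$c(t+|t'|)\le\int_0^\infty\! ds\int_{\mathbb R}\!ds'\,\big[\delta(t-s)+c^D(t,s)J\big]\,e^{-|s-s'|}q(s,s')\,\big[\delta(s'-t')+Jc(s'-t')\big].\tag{3.8}$$

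Here $c^D(t,s)=c(t-s)-c(t+s)$, and $q(s,s')=1$ for $s'\le0$. For $s'>0$, with $a=\min(s,s')$ and $b=\max(s,s')$,

$$q(s,s')=c_{00}(2a)+2\int_a^\infty e^{-2(r-b)_+}\gamma(2r)\,dr,\qquad\gamma(t)=\sum_lJ_{0l}\,c_{0l}(t).\tag{3.9}$$

For $J=0$, (3.8) is an equality.

## 4. Ground state susceptibility

This section adapts the method of [21,10] to the present couplings. The connected four-point function $U_4(w,x,y,z)$ satisfies the Lebowitz and Aizenman–Graham inequalities [21]

$$0\le-U_4\le\sum_{(u,v)}\tanh K_{uv}\,\langle\sigma_w\sigma_x;\sigma_u\sigma_v\rangle\,\Gamma(v,y)\Gamma(v,z)+\Gamma(w,x)\big[\Gamma(w,y)\Gamma(w,z)+\Gamma(x,y)\Gamma(x,z)\big],\tag{4.1}$$

where the sum is over oriented edges and the semicolon denotes covariance.

We recall the derivation. The quantity $-U_4/2$ is the normalized sum, over pairs of currents with sources $\{w,y\}$ and $\emptyset$, of $\Gamma(x,z)-\Gamma_{\mathcal C^c}(x,z)$, where $\mathcal C$ is the cluster of $w$. The event $x\in\mathcal C$ contributes $\Gamma(w,x)\Gamma(x,y)\Gamma(x,z)$. Otherwise apply (3.1) to the edges $uv$ entering $\mathcal C$, and absorb $\Gamma_{\mathcal C^c}(x,u)$ as sources of the second current. Condition on the cluster of $x$, switch outside it, and use Griffiths' inequality. The term $uv$ is then at most $\tanh K_{uv}\,\Gamma(v,y)\Gamma(v,z)$ times the weight of the pairs with sources $\{w,v\},\{x,u\}$ that do not connect $w$ to $x$. Adding the same bound with $w$ and $x$ exchanged gives (4.1).

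In a box or on the torus, define

$$X_i=\sum_j\int_{\mathbb R}c_{ij}\,dt,\quad X=\frac1N\sum_iX_i,\quad Y=\frac1N\sum_{j,l}J_{jl}X_jX_l,\quad B=\max_i\sum_{j,l}J_{jl}\int_{\mathbb R}c_{ij}c_{il}\,dt .$$

Multiply (4.1) by $\varepsilon\mathcal J_{yz}/2N$, and sum over $x,y,z$ and over $w\in P$. For the discrete versions of these quantities we obtain

$$0\le Y-G\partial_GX\le B\,(G\partial_GX+\partial_KX+X).$$

As $\varepsilon\to0$, $\partial_K$ becomes $-2\Delta E\,\partial_{\Delta E}$. Since $X$ is homogeneous of degree $-1$ in $(\Delta E,G)$, we have $\partial_KX\to2(X+G\partial_GX)$. Hence

$$\frac{X+Y}{1+3B}\le\frac{d(GX)}{dG}\le X+Y.\tag{4.2}$$

On the torus $X=\chi_L$ and $Y=G\chi_L^2$, so that

$$\frac{1-3B/(G\chi_L)}{1+3B}\le-\frac{d}{dG}\frac1{\chi_L}\le1,\qquad\chi_L\big|_{G=0}=2.\tag{4.3}$$

To take the thermodynamic limit, regard the torus as a free box $\Lambda$, centred at $0$, with additional edges. Griffiths' inequality and (3.1) give

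$$X_0^\Lambda\le\chi_L\le X_0^\Lambda+\chi_L\,G\sum_{u\in\Lambda}\Big(\int_{\mathbb R}c^\infty_{0u}\,dt\Big)\sum_{v\notin\Lambda}D(v-u).$$

If $\chi<\infty$, the last double sum tends to zero by dominated convergence. Thus $\chi_L\to\chi$ for every $G$. If $\chi<\infty$ we also have $C_L\to\sum_jc^\infty_{0j}$ in $L^1(dt)$, because the torus correlations dominate those of the box.

By (4.3), $1/\chi$ is Lipschitz with constant $1$, and therefore vanishes at $G_c$. It follows that

$$\tfrac12-G\le1/\chi\le G_c-G\quad(G\le G_c),\qquad G_c\ge\tfrac12 .\tag{4.4}$$

For $G>0$ we have $\chi,\chi_L>2$, since $c_{00}(t)\ge e^{-|t|}$ and some off-diagonal correlation is positive.

The errors will be measured by

$$\zeta=\mathrm{Av}_k\,\hat J_k^2\,\big(\chi_k+\chi_k^{3/2}\big).$$

The sum rule and the Schwarz inequality give $C_k(0)\le\sqrt{\chi_k/2}$, hence $\int_{\mathbb R}C_k^2\,dt\le\chi_k^{3/2}/\sqrt2$. Since $J_{ii}=0$, each term of $\gamma$ and of $B$ contains an off-diagonal entry of $c$. Bounding that entry by (3.2), we find

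$$\gamma_0:=\int_0^\infty\gamma\,dt\le\mathrm{Av}_k\hat J_k^2\chi_k\le\zeta,\qquad B\le4\,\mathrm{Av}_k\hat J_k^2\int_{\mathbb R}C_k^2\,dt\le3\zeta.\tag{4.5}$$

Assume now (IR). The infrared bound [17,22], applied to the model of Section 3 with each time line regarded as one spin, states that

$$\chi_k\le\frac1{G-\hat J_k}\le\frac{1}{G(1-\hat D(k))},\qquad k\ne0.\tag{4.6}$$

For $G\le1/4$ we also have $\chi_k\le\chi_L\le4$ by (4.3). So $\chi_k\le8/(1-\hat D(k))$ for all $G$ and $k\neq0$.

If $G<G_c$, the term $k=0$ of the momentum averages vanishes as $L\to\infty$, and the Riemann sums of the bounds converge by (IR). Therefore, for $L$ large,

$$\zeta(G')\le35\,\eta\,G'^2\qquad\text{for all }G'\le G.\tag{4.7}$$

Finally, $1=\mathrm{Av}_kC_k(0)$ implies $\mathrm{Av}_k\chi_k\ge2$. Together with (4.6) and $\int\hat D\,dk=0$, this gives

$$2G_c\le\int\frac{1}{1-\hat D}\frac{dk}{(2\pi)^d}=1+\int\frac{\hat D^2}{1-\hat D}\frac{dk}{(2\pi)^d}\le1+\sqrt2\,\eta.\tag{4.8}$$

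## 5. Absorption spectrum

We work on the torus with $G>0$, and first identify $m_L$ with the gap. Let $\psi_1$ be a real first excited state and put $\Phi=\psi_1/\psi_0$ in the $\sigma^z$ basis. For $\lambda$ large, both $\lambda S+\Phi$ and $\lambda S-\Phi$ are increasing functions. The FKG inequality for these functions at times $0$ and $t$ gives $e^{-t(E_1-E_0)}\le\lambda^2NC_L(t)$. Hence $E_1-E_0=m_L$.

The definition of $\chi_L$ and the sum rule imply

$$2f_L/\chi_L\le m_L^2\le2/\chi_L<1.\tag{5.1}$$

For $0\le\omega<m_L$, the linear response is described by

$$\mathcal R(\omega)=\int_{\mathbb R}e^{\omega t}C_L(t)\,dt=\int\frac{2E}{E^2-\omega^2}\,d\mu_L(E).$$

By (3.2), $\mathcal R\le2(1+G\mathcal R)/(1-\omega^2)$. Dividing by $\mathcal R$ and letting $\omega\uparrow m_L$ gives

$$m_L^2\ge1-2G.\tag{5.2}$$

These arguments are standard. The main task is to bound $f_L$ from below.

Sum (3.8) over one spatial index, multiply by $2\sinh(\omega t)\,e^{-\omega t'}$, and integrate over $t>0$ and $t'\in\mathbb R$. The left side becomes $\int4E\omega\,(E^2-\omega^2)^{-2}d\mu_L=\mathcal R'(\omega)$. On the right, each square bracket multiplies its test function by $1+G\mathcal R(\omega)$. Thus

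$$\mathcal R'(\omega)\le\big(1+G\mathcal R(\omega)\big)^2Q(\omega),\qquad Q(\omega)=\int_0^\infty\!ds\int_{\mathbb R}\!ds'\;2\sinh(\omega s)\,e^{-|s-s'|-\omega s'}q(s,s').\tag{5.3}$$

We estimate $Q$ in terms of

$$\kappa=\int_0^\infty(1+t)\,\gamma(t)\,dt .$$

Write $c_{00}(t)=e^{-|t|}+p(t)$. By (3.2), $0\le p\le e^{-|\cdot|}*\gamma$, and so

$$\int_0^\infty p\,dt\le2\gamma_0,\qquad\int_0^\infty t\,p\,dt\le2\kappa .$$

If $p$ and $\gamma$ are dropped from (3.9), then $e^{-|s-s'|}q=e^{-s-|s'|}$. This part of $Q$ equals $Q_0=4\omega/(1-\omega^2)^2$.

For the rest put $\ell=b-a$. The two orderings of $s,s'>0$ together have weight at most

$$W(a,\ell)=2\omega\big[\,2a\,e^{-\ell}\cosh\omega\ell+\ell\,e^{-(1-\omega)\ell}\big],$$

because $\sinh x\le xe^x$. Since $\int_0^\infty W\,d\ell\le(a+2)Q_0$, the term $p(2a)$ contributes at most $(\kappa/2+2\gamma_0)Q_0$.

For the integral term in (3.9) we use

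$$\int_0^re^{-2(r-a-\ell)_+}da\le\min\big(r,\ell+\tfrac12\big).\tag{5.4}$$

Take $a\le r$ and the bound $\ell+\frac12$ in the first term of $W$, and the bound $r$ in the second. Then

$$\int_0^\infty\! d\ell\int_0^r\!da\;W\,e^{-2(r-a-\ell)_+}\le2\omega r\,\frac{4+2\omega+2\omega^2}{(1-\omega^2)^2}\le4rQ_0 .$$

This term therefore contributes at most $2Q_0\int_0^\infty t\gamma\,dt$. Altogether,

$$Q(\omega)\le(1+3\kappa)\,\frac{4\omega}{(1-\omega^2)^2}.\tag{5.5}$$

As $\omega\uparrow m_L$, $\mathcal R$ has a simple pole with coefficient $f_L/m_L$. Comparing the double poles on the two sides of (5.3), we obtain

$$f_L\ge\frac1{1+3\kappa}\left(\frac{1-m_L^2}{2G}\right)^2 .\tag{5.6}$$

This holds for every $D$, $G$ and $L$. The mean field values $\kappa=0$, $m_L^2=1-2G$ and $f_L=1$ saturate it.

We can now prove Theorem 1, apart from its last sentence. Since $\gamma\le GC_L$, we have $\kappa\le G\chi_L/m_L$. Then (5.1) and (5.6) give

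$$\chi_L\ge\frac{(1-m_L^2)^2}{2G^2\,m_L\,(m_L+3G\chi_L)} .$$

For $G<G_c$ we have $\chi_L\to\chi\in(2,\infty)$. So $m_L$ stays away from $0$, and by (5.1) it stays away from $1$. By (5.6), $f_L$ stays away from $0$.

The measures $\mu_L$ have bounded masses and first moments, and their Laplace transforms converge. Hence they converge weakly to a measure $\mu$. Any limit point of $m_L$ is an atom of $\mu$ with no mass below it. It follows that $m_L\to m=\min\operatorname{supp}\mu$ and that $1\ge f\ge\limsup f_L>0$. The bounds (2.3) follow from (5.1), (5.2) and (4.4). With $\bar\kappa=\limsup_L\kappa$, we also get

$$\frac{2f}{\chi}\le m^2\le\frac2\chi,\qquad f\ge\frac1{1+3\bar\kappa}\left(\frac{1/2-1/\chi}{G}\right)^2.\tag{5.7}$$

It remains to bound $\kappa$ uniformly as $G\uparrow G_c$. The infrared bound does not do this directly: it controls $\int d\mu_k/E$, whereas $\kappa$ involves $\int d\mu_k/E^2$. We therefore use (3.8) a second time.

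Multiply the entry $(i,j)$ of (3.8) by $J_{ij}/N$, sum over $i,j$, and integrate over $t>0$ and $t'\in\mathbb R$. This gives

$$2\int_0^\infty t\gamma\,dt\le\int_0^\infty ds\;\tau(s)\;\mathrm{Av}_k\,\hat J_k\big(1+\hat J_k\alpha_k(s)\big)\big(1+\hat J_k\chi_k\big),\tag{5.8}$$

where

$$\tau(s)=\int_{\mathbb R}e^{-|s-s'|}q(s,s')\,ds',\qquad0\le\alpha_k(s)=\int_{-s}^sC_k\,dt\le\min\big(\chi_k,\;s\sqrt{2\chi_k}\big).$$

Dividing (5.5) by $\omega$ and letting $\omega\to0$ gives $\int_0^\infty s\tau\,ds\le2(1+3\kappa)$. Splitting $q$ into the same three parts as before and using (5.4) gives $\int_0^\infty\tau\,ds\le2+2\gamma_0+3\gamma_0$.

For a set $\Omega$ of momenta, put

$$w=\mathrm{Av}_k\,\mathbf 1_\Omega\,|\hat J_k|^3\chi_k^{3/2},\qquad v=\mathrm{Av}_k\,\mathbf 1_{\Omega^c}\,|\hat J_k|^3\chi_k^2 .$$

Since $\mathrm{Av}_k\hat J_k=0$, the average in (5.8) is at most $2\zeta+v+\sqrt2\,s\,w$. With (4.5), we find

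$$\kappa\le\zeta+\big(1+\tfrac52\zeta\big)(2\zeta+v)+\sqrt2\,w\,(1+3\kappa).$$

In a finite system $\kappa$ is finite, so it can be moved to the left. We conclude that

$$w\le\tfrac1{10}\quad\Longrightarrow\quad\kappa\le2\zeta+(2+5\zeta)(2\zeta+v)+3w.\tag{5.9}$$

Assume (IR) and take $\Omega=\{|k|<k_0\}$. Recall that $\chi_k\le8/(1-\hat D(k))$ for $k\ne0$, and that $(1-\hat D)^{-3/2}$ is integrable. We can thus fix $k_0$, depending only on $D$, so that $w\le1/10$ for every $G<G_c$ once $L$ is large. Then $v$ and $\zeta$ are bounded by constants depending only on $D$. So $\bar\kappa$ is bounded uniformly in $G<G_c$.

By (4.5) and (4.7), $B\le105\,\eta\,G^2$ for large $L$. The left side of (4.3) is therefore bounded below by a positive constant in two ranges: for small $G$, because $\chi_L\ge2$, and for $G$ near $G_c$, because $\chi$ diverges there. Integrate (4.3) over closed subintervals of these ranges, let $L\to\infty$, and use the monotonicity of $\chi$ in between. We find that

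$$\frac{1/2-1/\chi}{G}\qquad\text{and}\qquad\frac{1/\chi}{G_c-G}$$

are bounded away from zero on $(0,G_c)$. Inserted in (5.7), this proves (2.4).

To obtain the error estimates, suppose that $G\le1$ and that $\zeta(G')\le\delta G'^2$ for all $G'\le G$ and large $L$, with $\delta\le1/20$. Taking for $\Omega$ all momenta, (5.9) gives $\kappa\le10\,\delta$. The left side of (4.3) is at least $1-14\,\delta$ on $(0,G]$. So (5.7) yields

$$f\ge1-O(\delta),\qquad m^2\le1-2G+O(\delta).$$

For arbitrary $D$ and $G<1/2$, we have $\chi_k\le\chi_L\le2/(1-2G)$ and $\mathrm{Av}_k\hat J_k^2\to G^2\sum D^2$. We may thus take $\delta=O(\sum D^2)$, which completes Theorem 1.

Under (IR) with $\eta$ small, (4.7) and (4.8) allow $\delta=35\eta$ on all of $(0,G_c)$. Integrating (4.3) up to $G_c$ gives $1/\chi\ge(1-14\delta)(G_c-G)$, and (5.7) then gives $a_D\ge1-C\eta$. This completes Theorem 2. When $\sum D^2$ or $\eta$ is not small, the corresponding estimate holds trivially after enlarging the constant.

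The cancellation found in [4] thus survives the critical fluctuations. The transition probability $f/m$ diverges like $(G_c-G)^{-1/2}$, and its product with the photon energy stays between positive constants.

## 6. Optical activity and superselection rules

We finally show that, under (IR), the line disappears exactly where the molecules localize. The mean square chirality is $\langle\psi_0|(S/N)^2|\psi_0\rangle=C_L(0)/N$. For $G<G_c$ it tends to zero, because $C_L(0)\le\sqrt{\chi_L/2}$.

Let $G>G_c$, and suppose that $C_L(0)/N\to0$ along a subsequence. The mode $k=0$ then contributes nothing to $c_{0j}(t)$ in the limit. By (4.6), the other modes form a function whose square, summed over $j$ and integrated over $t$, is bounded uniformly in $L$. The torus correlations dominate the free ones, so Fatou's lemma gives

$$B_\infty=\sum_j\int_{\mathbb R}c^\infty_{0j}(t)^2\,dt<\infty .$$

Hence $B\le GB_\infty$ in every free box and at every coupling $G'\le G$.

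By (3.2), $X_j\le2+2\sum_lJ_{jl}X_l$, which implies $X+Y\ge X^2/2$. For $z=G'X$, inequality (4.2) becomes

$$\frac{dz}{dG'}\ge\frac{z^2}{2G^2(1+3GB_\infty)} .$$

Integrating from any $G_1\in(G_c,G)$ to $G$ bounds $X$ at coupling $G_1$ uniformly in the box. This contradicts $\chi(G_1)=\infty$ and proves Theorem 3.

For $G>G_c$ consider, as in [23], the two states

$$\psi^\pm=\frac1{\sqrt2}\Big(\psi_0\pm\frac{S\psi_0}{\|S\psi_0\|}\Big).$$

They are orthogonal mirror images of each other, with chirality $\pm\sqrt{C_L(0)/N}$. By (2.2), their energy exceeds $E_0$ by $O(1/N)$. Their limit points are therefore translation invariant ground states of the infinite system with nonzero chirality.

Among the ergodic components of these limits there is a mirror pair in which $S/N$ converges to opposite nonzero constants. Since $S/N$ commutes asymptotically with every local operator, no such operator connects the sectors generated by this pair. This is the superselection rule proposed in [4] to explain stable optical activity, now obtained for the Hamiltonian (2.1) itself.

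All these results concern the lattice model at zero temperature, and do not address thermal or collisional broadening. For a sharp cut-off in three dimensions only Theorem 1 applies. It gives a sharp line that closes at $G_c$, and it justifies (1.1) for each $G<\Delta E/2$ as the cut-off radius grows. That case lies at the upper critical dimension, where logarithmic corrections to the square root law are expected, and we have not determined them.
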